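\documentclass[aps,preprint,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}

\title{Near-optimal constraints on the anomalous $W^+W^-\gamma$ couplings at the future lepton-hadron colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $WW\gamma$ vertex tests the gauge structure of the Standard Model, and future lepton-hadron colliders can probe it through the process $\mu p\to\mu\gamma^*p\to W^-\nu_\mu p$. We determine analytically, at leading order, how well this can be done. We prove upper and lower bounds on the expected log-likelihood ratio for $c_{WWW}$, including the regime in which a few events carry the information. Up to a small calculated correction, the bounds depend only on the luminosity, the energy and the photon momentum fraction of the proton. At the SPPC-$\mu p$, hadronic $W$ decays give the expected 95\% C.L. constraint $|c_{WWW}/\Lambda^2|<0.16$ TeV$^{-2}$. This is 11 times stronger than the constraint from the total cross section and within a factor 2.3 of an ideal analysis. At a 10 TeV FCC-he we obtain $|\lambda_\gamma|<2.8\times10^{-4}$, 19 times stronger than the published projection for the same process and luminosity. We also derive a floor that no statistical test can pass. The earlier $\mu p$ constraints on $c_{WWW}$, $c_W$ and $c_B$ all lie below this floor, and we give corrected values.
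\end{abstract}

\maketitle

\section{Introduction}

The Standard Model (SM) fixes the self-interactions of the electroweak bosons through its $SU(2)\times U(1)$ symmetry. Heavy new particles would modify them, so the anomalous Triple Gauge Couplings (aTGC) offer a model independent way to look for new physics. The $C$ and $P$ conserving part of the $W^+W^-\gamma$ vertex is described by \cite{HPZH}
\begin{equation}
{\cal L}_{WW\gamma}=-ie\Big[W^\dagger_{\mu\nu}W^\mu A^\nu-W^\dagger_\mu A_\nu W^{\mu\nu}+\kappa_\gamma W^\dagger_\mu W_\nu A^{\mu\nu}+\frac{\lambda_\gamma}{m_W^2}W^\dagger_{\rho\mu}W^\mu{}_\nu A^{\nu\rho}\Big].
\label{lag}
\end{equation}
The two parameters are related to the coefficients of the dimension-six operators ${\cal O}_{WWW}$, ${\cal O}_W$ and ${\cal O}_B$ by \cite{Degrande}
\begin{equation}
\Delta\kappa\equiv\kappa_\gamma-1=(c_W+c_B)\frac{m_W^2}{2\Lambda^2},\qquad
\lambda\equiv\lambda_\gamma=c_{WWW}\frac{3g^2m_W^2}{2\Lambda^2}.
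\label{map}
\end{equation}
We use $m_W=80.4$ GeV and $g^2=4\sqrt2G_Fm_W^2$. A coefficient of 1 TeV$^{-2}$ then corresponds to $\Delta\kappa=3.232\times10^{-3}$ or $\lambda=4.136\times10^{-3}$. One coefficient is varied at a time.

These couplings have been constrained at the LHC \cite{CMS19,CMS21,CMS22,CMS26}. Projections exist for $ep$ colliders \cite{Li,Gut,Kok} and for $\mu\gamma$ collisions at muon colliders \cite{SK}. Spor, Billur and K\"oksal \cite{SBK} studied the process $\mu p\to W^-\nu_\mu p$ at ten $\mu p$ colliders using its total cross section. Their best constraint is $|c_{WWW}/\Lambda^2|\lesssim0.0013$ TeV$^{-2}$.

The subprocess $\ell\gamma\to W\nu$ has been known for a long time \cite{Ginzburg,Yehudai}, and its decay angles were used in Ref.~\cite{Monig}. The recovery of the ${\cal O}_{WWW}$ interference from the decay azimuth is due to Refs.~\cite{Azatov,Panico}. Optimal observables \cite{Diehl} and the Fisher information \cite{Brehmer} give the best sensitivity to infinitesimal couplings. At a $\mu p$ collider, however, the information on $c_{WWW}$ comes from a few events in which the anomalous amplitude is comparable to the SM one. The new element of this study is a pair of analytic bounds on the full likelihood that remain valid in that regime.

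\section{Muon-proton colliders}

Muon-proton colliders would be built by adding a muon ring to the LHC, the FCC or the SPPC. We take the ten designs of Ref.~\cite{SBK}, with unpolarized beams. Their values of $s=4E_\mu E_p$ and of the integrated luminosity $L$ are listed in Table~\ref{tab1}.

As in that work, the proton stays intact and its field is treated in the Equivalent Photon Approximation (EPA). The number of photons with momentum fraction $x$ is $F(x)\,dx/x$, where \cite{Budnev}
\begin{equation}
F(x)=\frac{\alpha}{\pi}\int_{t_x}^\infty\frac{dt}{t}\Big[(1-x)\Big(1-\frac{t_x}{t}\Big)F_E+\frac{x^2}{2}F_M\Big],\qquad t_x=\frac{m_p^2x^2}{1-x}.
\label{flux}
\end{equation}
Here $F_M=7.78\,G^2$, $F_E=G^2(4m_p^2+7.78\,t)/(4m_p^2+t)$ and $G^2=(1+t/0.71\,{\rm GeV}^2)^{-4}$.

We need the Mellin transform $\phi(j)=\int_0^1x^{j-1}F\,dx$. Exchanging the two integrations gives
\begin{equation}
\phi(j)=\frac{\alpha}{\pi}\int_0^1dx\,x^{j-1}\frac{2-x}{1-x}\Big\{F_E\Big[\frac1j-\frac{x}{j+1}-\frac{1-x}{j+2}\Big]+\frac{x^2F_M}{2(j+2)}\Big\},
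\end{equation}
with the form factors taken at $t=t_x$. For $j=1$ the integrand at $x=0,0.1,\dots,1$ equals 1.333, 1.349, 1.306, 1.161, 0.903, 0.587, 0.304, 0.117, 0.029, 0.003 and 0. Simpson's rule gives the photon momentum fraction
\begin{equation}
\xi=\phi(1)=0.643\,\frac{\alpha}{\pi}=1.49\times10^{-3},
\end{equation}
in agreement with the known value of 0.15\% \cite{Schmidt}. The same rule, after subtracting the singular terms at $x=0$, gives
\begin{equation}
\phi(j)=\frac{\alpha}{\pi}\Big[\frac{2}{j^2}-\frac{2.629}{j}+1.79+0.09\,j+\dots\Big].
\label{laurent}
\end{equation}

Let $\hat s=xs$ and $\ell=\ln(s/m_W^2)$. Consider a function $\hat\sigma$ of $\theta=\ln(\hat s/m_W^2)$ that grows at most polynomially in $\theta$. Mellin inversion gives
\begin{equation}
\int\frac{dx}{x}F\,\hat\sigma\simeq\mathop{\rm Res}_{j=0}\Big[e^{j\ell}\phi(j)\int d\theta\,e^{-j\theta}\hat\sigma\Big].
\label{fold}
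\end{equation}
The omitted poles start at $j=-1$. They have relative size $\ell\,m_W^2/s$ up to a numerical factor, about 1\% or less here. All numbers in this paper follow from the displayed formulas by arithmetic and such elementary quadrature. No events were simulated.

\section{Cross sections and sensitivity analysis of the process $\mu p\to\mu\gamma^*p\to W^-\nu_\mu p$ at the LHC, the FCC and the SPPC}

\subsection{Amplitudes and cross sections}

We consider $\mu^-(p_1)\gamma(k)\to\nu_\mu(p_2)W^-(q)$ at tree level, with massless fermions and an on-shell $W$. With $Q^2=-(p_1-p_2)^2$ we define
\begin{equation}
r=\frac{Q^2}{m_W^2},\quad w=1+r,\quad v=\frac{m_W^2}{\hat s},\quad y=wv,\quad z=1-y,
\end{equation}
so that $1\le w\le1/v$. In a hadronic decay these variables are all measured. If $P$ is the proton momentum, then $y=P\cdot q/P\cdot p_1$ and $x=(2p_1\cdot q-m_W^2)/[2P\cdot(p_1-q)]$.

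We set $m_W=1$ while deriving the amplitudes. Let $\epsilon$ be the photon polarization, $\eta$ the conjugate $W$ polarization and $J^\mu=\bar u_2\gamma^\mu P_Lu_1$. Up to a phase, the two diagrams give
\begin{align}
{\cal M}&=\frac{eg}{\sqrt2}\Big[\frac{V}{w}+\frac{\eta_\mu(p_1+k)_\nu\epsilon_\rho\,\bar u_2\gamma^\mu\gamma^\nu\gamma^\rho P_Lu_1}{\hat s}\Big],\label{M}\\
V&=-2(q\cdot\epsilon)(\eta\cdot J)+(2+a_T)(k\cdot J)(\epsilon\cdot\eta)-(2+a_L)(k\cdot\eta)(\epsilon\cdot J),\nonumber
\end{align}
where
\begin{equation}
a_T=\Delta\kappa-\lambda r,\qquad a_L=\Delta\kappa+\lambda.
\end{equation}
The $\lambda$ terms are written in the gauge $q\cdot\epsilon=0$. The relative sign in Eq.~(\ref{M}) is fixed by the Ward identity: for $\lambda=0$ and $\epsilon\to k$, the two terms become $-\eta\cdot J$ and $+\eta\cdot J$.

We work in the $W$ rest frame, with the photon along axis 3 and the leptons in the $(1,3)$ plane. The polarization vectors are ${\bf e}_\pm=({\bf e}_1\pm i{\bf e}_2)/\sqrt2$ and ${\bf e}_0={\bf e}_3$. The photon helicity is $h$ and the $W$ spin projection is $h'$. The Weyl spinors are
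\begin{equation}
u_1=y^{-1/2}\,(1,-\sqrt{rz})^T,\qquad u_2=y^{-1/2}\,(\sqrt z,-\sqrt r)^T,
\end{equation}
and $a\cdot J=u_2^\dagger\bar a\,u_1$ with $\bar a=a^0+{\bf a}\cdot\boldsymbol\sigma$. It follows that
\begin{equation}
k\cdot J=\frac{w\sqrt z}{y},\quad \epsilon\cdot J=-\frac{\sqrt{2r}\,z_h}{y},\quad \epsilon\cdot\eta=-\delta_{hh'},\quad k\cdot\eta=-\frac w2\delta_{h'0},
\end{equation}
with $z_+=z$ and $z_-=1$.

Using $p_1+k=p_2+q$, the second term of Eq.~(\ref{M}) becomes $[2(\eta\cdot p_2)(\epsilon\cdot J)+u_2^\dagger\bar\eta\,\bar\epsilon\,u_1]/\hat s$. Here $2\eta\cdot p_2$ is $-\sqrt{2rz}/y$ for $h'=\pm$ and $(z-r)/y$ for $h'=0$. In units of $1/(wy)$ and in the order $h'=+,0,-$, this term equals
\begin{align*}
h=+:&\quad\big(2r\sqrt z,\ -\sqrt{2r}\,z(1-r),\ 2rz\sqrt z\big),\\
h=-:&\quad\big(2r\sqrt z,\ -\sqrt{2r}\,(z-r-y),\ 2\sqrt z\,(r+y)\big).
\end{align*}
The sum of the diagrams is ${\cal M}=-\sqrt{2z}\,(eg/y)A_{hh'}$, with
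\begin{align}
A_{+h'}&=\Big(\frac1w+\frac{a_T}{2},\ \ \frac{\sqrt{2rz}}{w}+a_L\sqrt{\frac{rz}{8}},\ \ -\frac{rz}{w}\Big),\nonumber\\
A_{-h'}&=\Big(-\frac rw,\ \ \frac{\sqrt{2rz}}{w}+a_L\sqrt{\frac{r}{8z}},\ \ \frac zw+\frac{a_T}{2}\Big).
\label{amp}
\end{align}

The differential cross section is therefore
\begin{equation}
d\sigma=T\,d\mu,\qquad d\mu=\sigma_0\,F(x)\frac{dx}{x}\,\frac{z\,dw}{2w^2},\qquad\sigma_0=\sqrt2\,G_F\alpha=46.87\ {\rm pb},
\end{equation}
where
\begin{align}
T&=\sum_{h,h'}A_{hh'}^2=T_0+(1+z)\Delta\kappa+\frac{a_T^2}{2}+\frac{a_L^2r}{8}\Big(z+\frac1z\Big),\label{T}\\
T_0&=\frac{(1+rz)^2+(z+r)^2}{w^2},\qquad \frac{(1+z)^2}{2}\le T_0\le1+z^2.\label{T0}
\end{align}
There is no term linear in $\lambda$. Integration over $w$ gives the SM cross section and the coefficient of $\Delta\kappa$:
\begin{align}
\hat\sigma_{SM}&=\sigma_0\big[(1-v)(1+\tfrac54v+\tfrac74v^2)+v(2+v+v^2)\ln v\big],\\
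\hat\sigma_\kappa&=\sigma_0\big[(1-v)(1+\tfrac12v)+\tfrac32v\ln v\big].
\end{align}
The first expression reproduces the known result \cite{Ginzburg}.

For the coefficients of $\Delta\kappa^2$ and $\lambda^2$ we use $z\le1$ and $r^2/w^2\le1-1/w$:
\begin{align}
\frac{\hat\sigma_{\kappa\kappa}}{\sigma_0}&\le\int_1^{1/v}\!dw\,\frac{2+r}{8w^2}\le\frac{1-\ln v}{8},\\
\frac{\hat\sigma_{\lambda\lambda}}{\sigma_0}&\le\int_1^{1/v}\!dw\Big[\frac z4-\frac{z}{4w}+\frac{r}{8w^2}\Big]=\frac18\Big(\frac1v-1+\ln v\Big)\le\frac1{8v}.
\end{align}
Thus the expected number of events from the square of the $\lambda$ amplitude is at most
\begin{equation}
N_\lambda=\lambda^2L\sigma_0\frac{\xi s}{8m_W^2}=0.02314\,\Big(\frac{c_{WWW}}{\Lambda^2}\Big)^2Ls.
\label{Nl}
\end{equation}
In numerical formulas, $L$ is in fb$^{-1}$, $s$ in TeV$^2$ and $c_i/\Lambda^2$ in TeV$^{-2}$. With $\alpha\sigma_0/\pi=108.9$ fb, Eq.~(\ref{fold}) gives
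\begin{align}
\sigma_{SM}&\simeq108.9\,[(\ell-3.759)^2+2.38]\ {\rm fb},\nonumber\\
\sigma_\kappa&\simeq108.9\,[(\ell-3.564)^2+2.25]\ {\rm fb},\label{tot}\\
\sigma_{\kappa\kappa}&\lesssim\frac{108.9}{8}\,[\ell^3/3-0.314\,\ell^2-0.84\,\ell+1.88]\ {\rm fb}.\nonumber
\end{align}

\subsection{A floor for every analysis}

We say that a test \emph{excludes} a coupling if it rejects that value with probability at most 5\% when the value is true, and with probability at least 50\% when the SM is true. This is the meaning of a median expected 95\% C.L. constraint.

\emph{No test can exclude a coupling unless the square of the anomalous amplitude yields at least 0.331 expected events.}

The proof uses the Hellinger affinity, a standard tool in hypothesis testing \cite{LeCam}. The events form a Poisson process with intensity $\nu_0$ in the SM and $\nu_1$ in the presence of the coupling. Summing over the number of events gives
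\begin{equation}
{\cal A}\equiv\int\sqrt{dP_0\,dP_1}=e^{-H/2},\qquad H=\int(\sqrt{\nu_1}-\sqrt{\nu_0})^2.
\label{aff}
\end{equation}
Suppose first that every momentum and helicity is observed. Since $(|{\cal M}_{SM}+{\cal M}_{an}|-|{\cal M}_{SM}|)^2\le|{\cal M}_{an}|^2$, we have $H\le N_{an}$, where $N_{an}$ is the number of events in the statement.

By the Cauchy--Schwarz inequality, any processing of the data can only increase ${\cal A}$. This includes cuts, smearing, added backgrounds and the final decision. For a test that excludes the coupling,
\begin{equation}
e^{-N_{an}/2}\le\sqrt{0.5\times0.05}+\sqrt{0.5\times0.95}=0.8473,
\end{equation}
which gives $N_{an}\ge0.331$. The excluded values therefore satisfy
\begin{equation}
\Big|\frac{c_{WWW}}{\Lambda^2}\Big|\ge\frac{3.78}{\sqrt{Ls}},\qquad|\Delta\kappa|\ge\sqrt{\frac{0.331}{L\sigma_{\kappa\kappa}}}.
\label{floor}
\end{equation}

\subsection{Sensitivity of the hadronic decay channel}

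From here on $\Delta\kappa=0$ and $|\lambda|<1$. The log-likelihood ratio expected in the SM is
\begin{equation}
{\cal K}=\int\Big[\nu_1-\nu_0-\nu_0\ln\frac{\nu_1}{\nu_0}\Big].
\end{equation}
The usual expected 95\% C.L. constraint is defined by $2{\cal K}=3.84$ \cite{Cowan}. For a single well populated bin this is the $\chi^2$ criterion of Ref.~\cite{SBK}. Its coverage is only asymptotic \cite{Gregersen}, so we also give finite-sample results below.

We use hadronic decays, with branching ratio $B=0.674$, and do not distinguish the quark from the antiquark. Our main result is
\begin{equation}
{\cal K}\ \ge\ {\cal T}\equiv\frac32\int\frac{(\nu_1-\nu_0)^2}{\nu_0+2\nu_1}\ \ge\ 0.304\,(1-|\lambda|)^3(1-\delta)\,BN_\lambda,
\label{main}
\end{equation}
for every $L$. The correction $\delta$ is defined in Eq.~(\ref{delta}) and vanishes at high energy.

The first inequality follows from $u-\ln(1+u)\ge3u^2/(6+4u)$ for $u>-1$. The difference of the two sides vanishes at $u=0$ and has derivative $u^3/[(1+u)(3+2u)^2]$, so it is nonnegative. We prove the second inequality in three steps.

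\emph{Step 1: projection on two moments.} The $W$ spin state is the vector ${\bf E}_h=\sum_{h'}A_{hh'}{\bf e}_{h'}$. The decay axis ${\bf n}$ has the density
\begin{equation}
f({\bf n})=\frac{3}{8\pi}\sum_h\big(|{\bf E}_h|^2-|{\bf E}_h\cdot{\bf n}|^2\big),
\end{equation}
and the event intensity is $BL\,f\,d\mu\,d\Omega$. With $p=n_1^2-n_2^2$, the angular integrals are
\begin{equation}
\int f=T,\qquad\int pf=\frac C5,\qquad\int p^2f=\frac{8T+4Z}{35},
\end{equation}
where $C=-2\sum_hA_{h+}A_{h-}$ and $Z=\sum_hA_{h0}^2$. In the SM, Eq.~(\ref{amp}) gives $C_0=Z_0=4rz/w^2$. The changes caused by $\lambda$ are exactly
\begin{equation}
\Delta T=\frac{\lambda^2r^2}{2}+b,\qquad\Delta C=-\frac{\lambda r^2(1+z)}{w},\qquad\Delta Z=\frac{\lambda r(1+z)}{w}+b,
\end{equation}
with $b=\lambda^2r(z+1/z)/8$.

Define
\begin{equation}
a=3T_0+2\Delta T,\qquad\tau=\frac{3T_0}{a}\in(0,1],\qquad\bar Z=3Z_0+2\Delta Z,\qquad\bar p=\frac{3C_0+2\Delta C}{5a}.
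\end{equation}
The functions $1$ and $p-\bar p$ are orthogonal with the weight $f_0+2f_1$. Their squared norms are $a$ and at most $(8a+4\bar Z)/35$. Moreover,
\[
\int(p-\bar p)(f_1-f_0)=\frac{\tau}{5}\Big(\Delta C-\frac{C_0\Delta T}{T_0}\Big).
\]
Bessel's inequality, with $\Delta T/a=(1-\tau)/2$, then gives
\begin{equation}
I\equiv\frac32\int d\Omega\,\frac{(f_1-f_0)^2}{f_0+2f_1}\ge\frac34(1-\tau)\Delta T+\frac{7\tau^3}{80}\,\frac{(\Delta C-C_0\Delta T/T_0)^2}{T_0\,[1+\bar Z/(2a)]}.
\label{bessel}
\end{equation}
The first term measures the excess of events, and the second the azimuthal interference.

\emph{Step 2: a bound for all sizes of the anomalous amplitude.} The lower bound in Eq.~(\ref{T0}) implies
\begin{align}
\Big|\frac{C_0\Delta T}{T_0\Delta C}\Big|&\le|\lambda|\,\frac{4rz+1+z^2}{w(1+z)^3}\le|\lambda|,\\
\frac{\bar Z}{2a}&\le\frac{Z_0}{2T_0}+\frac{|\lambda|(1+z)}{3T_0}+\frac ba\le\frac1w+|\lambda|+\frac ba.
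\end{align}
Hence the last term of Eq.~(\ref{bessel}) is at least $\tau^3U(1-b/a)$, where
\begin{equation}
U=\frac{7}{80}(1-|\lambda|)^3\frac{w}{w+1}\frac{(\Delta C)^2}{T_0}\le\frac{7}{20}\,\frac{\lambda^2r^2}{2}.
\label{U}
\end{equation}
The last inequality again uses Eq.~(\ref{T0}). It shows that the negative contribution $\tau^3Ub/a$ is at most $\frac{7}{40}(1-\tau)b$. This is smaller than the contribution $\frac34(1-\tau)b$ contained in the first term, so both can be dropped. Using $\lambda^2r^2/2\ge20U/7$ in what remains, we obtain
\begin{equation}
I\ge U\Big[\frac{15}{7}(1-\tau)+\tau^3\Big]\ge U\Big[\frac{15}{7}-\frac{10}{7}\sqrt{\frac57}\Big]\ge0.9354\,U.
\label{point}
\end{equation}
The minimum is at $\tau^2=5/7$. In other words, when the anomalous amplitude grows and the interference term saturates, the excess of events compensates for almost all of the loss.

\emph{Step 3: integration.} We have $T_0\le1+z^2$ and $r^4/[w^3(w+1)]\ge(1-1/w)^5\ge(1-5/w)_+$. Since ${\cal T}=BL\int I\,d\mu$,
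\begin{equation}
{\cal T}\ge0.08184\,(1-|\lambda|)^3\lambda^2BL\sigma_0\int\frac{dx}{x}F\int_0^{1/v}\!dw\,\Big(1-\frac5w\Big)_+\frac{z(1+z)^2}{2(1+z^2)}.
\label{integ}
\end{equation}
Without the factor $(1-5/w)_+$, the inner integral would be $(5-\pi)/(4v)$. The last fraction is at most $z$, so this factor lowers the integral by at most
\begin{equation}
d(v)=\int_0^{1/v}\!dw\,z\min\Big(1,\frac5w\Big)=\begin{cases}1/(2v),&v\ge1/5,\\-5\ln(5v)+25v/2,&v\le1/5.\end{cases}
\end{equation}
Now $\int(dx/x)F/v=\xi s/m_W^2$ and $0.08184\times2(5-\pi)>0.304$. This proves Eq.~(\ref{main}), with
\begin{equation}
\delta=\frac{4m_W^2}{(5-\pi)\,\xi s}\int\frac{dx}{x}F\,d(v)\simeq16.7\,\frac{m_W^2}{s}\Big[\frac{X^3}{3}-1.314X^2+3.79X-2.54\Big].
\label{delta}
\end{equation}
Here $X=\ell-\ln5$, and the numerical form follows from Eq.~(\ref{fold}).

The criterion $2{\cal K}=3.84$ is therefore met once $|c_{WWW}/\Lambda^2|$ reaches
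\begin{equation}
c_{95}=\frac{20.1}{\sqrt{Ls\,(1-\delta)(1-|\lambda|)^3}}.
\label{reach}
\end{equation}
The total cross section gives a constraint that scales as $L^{-1/4}$, whereas Eq.~(\ref{reach}) scales as $L^{-1/2}$.

The same scaling holds without any asymptotic statistics. Since $(\sqrt{\nu_0}+\sqrt{\nu_1})^2\le\frac32(\nu_0+2\nu_1)$, we have $H\ge\frac49{\cal T}$. Reject $\lambda$ when $dP_0/dP_1\ge400{\cal A}^2$. Markov's inequality, applied to $(dP_0/dP_1)^{\pm1/2}$, bounds the two error probabilities by $1/20$ and $20{\cal A}^2$. The test thus excludes $\lambda$ whenever $H\ge\ln40$, and ${\cal T}\ge8.30$ is sufficient. This replaces 20.1 by 41.8 in Eq.~(\ref{reach}). Together with Eq.~(\ref{floor}), it shows that the best attainable constraint scales as $(Ls)^{-1/2}$.

\subsection{Comparison with an ideal analysis}

Consider an ideal experiment that uses all $W$ decays, identifies the decay fermion and knows the photon helicity in each event. We leave out only the small backward region $z<\sqrt{|\lambda|}$, which is covered by the floor above. For this experiment, and hence for every analysis of the same events,
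\begin{equation}
{\cal K}\le(1+\varepsilon)N_\lambda,\qquad\varepsilon=\frac{2m_W^2F_{\max}}{\xi s}\ln\frac{1}{|\lambda|},
\label{upper}
\end{equation}
where $F_{\max}\simeq(\alpha/\pi)(2\ell-2.63)$ is the largest value of $F$ for $x\ge m_W^2/s$.

To prove this, fix $h$ and write ${\bf E}_h={\bf E}^{(0)}+{\bf E}^{(1)}$ for the SM and anomalous parts. Equation~(\ref{amp}) shows that in the SM ${\bf E}^{(0)}\cdot{\bf E}^{(0)}=A_{h0}^2+2A_{h+}A_{h-}=0$. The SM state therefore has spin projection $-1$ along some axis. Let $(\vartheta,\varphi)$ be the decay angles about this axis.

From the spin-one Wigner functions, the decay amplitude of any state is $\cos^2(\vartheta/2)$ times a quadratic polynomial in $\zeta=e^{i\varphi}\tan(\vartheta/2)$, up to a phase. The polynomial is constant for the SM state. Consequently $f_0$ does not depend on $\varphi$, and $f_1/f_0=|\Pi(\zeta)|^2$ for a polynomial $\Pi$ with
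\begin{equation}
\Pi(0)=1+\gamma,\qquad\gamma=\frac{{\bf E}^{(0)*}\cdot{\bf E}^{(1)}}{|{\bf E}^{(0)}|^2}=-\frac{h\lambda ry}{2w|{\bf E}^{(0)}|^2}.
\end{equation}
By Jensen's formula, the average of $\ln|\Pi|$ over $\varphi$ is at least $\ln|\Pi(0)|$. Hence
\begin{equation}
\int d\Omega\Big[f_1-f_0-f_0\ln\frac{f_1}{f_0}\Big]\le|{\bf E}^{(1)}|^2+2|{\bf E}^{(0)}|^2\big(\gamma-\ln|1+\gamma|\big).
\end{equation}

The first term integrates to at most $N_\lambda$. The norm $|{\bf E}^{(0)}|$ is $(1+rz)/w$ or $(z+r)/w$, and both are at least $z$. Thus $|\gamma|\le|\lambda|/(2z^2)\le1/2$, so that $\gamma-\ln(1+\gamma)\le\gamma^2$. Summed over $h$, the second term is at most $\lambda^2y^2/z^2$. Its integral with $z\,dw/(2w^2)$ is at most $\frac14\lambda^2v\ln(1/|\lambda|)$. Finally, $\int_{v\le1}(dx/x)Fv\le F_{\max}$, which gives Eq.~(\ref{upper}).

With the criterion $2{\cal K}=3.84$, the ideal experiment therefore cannot go below $9.11/\sqrt{Ls(1+\varepsilon)}$. At the SPPC-$\mu p$-4, where $\varepsilon<0.01$, Eq.~(\ref{reach}) is within a factor 2.3 of this value. The factor is below 2.8 for all the designs with $L>1$ fb$^{-1}$.

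\subsection{Constraints on the anomalous couplings}

Tables~\ref{tab1} and \ref{tab2} collect the results. The columns labelled ``Total rate'' repeat the $\chi^2$ analysis of Ref.~\cite{SBK} for the hadronic channel with our cross sections. With $N_{SM}=BL\sigma_{SM}$, they follow from
\begin{equation}
BN_\lambda=1.96\sqrt{N_{SM}},\qquad|\Delta\kappa|=\frac{1.96\,\sigma_{SM}}{\sigma_\kappa\sqrt{N_{SM}}}.
\label{rate}
\end{equation}
The first equation slightly favours the total rate, because $N_\lambda$ is an upper bound on the excess. The second gives the interval around the SM point.

Every endpoint in Tables II and III of Ref.~\cite{SBK} lies below the floor of Eq.~(\ref{floor}).\footnote{We refer to the arXiv version of that work. Its tables carry no units. We read them in TeV$^{-2}$, as its comparison with the CMS results does.} The hadronic $\chi^2$ constraints on $c_{WWW}$ do so by factors of more than 20. At the SPPC-$\mu p$-4, for example, $c_{WWW}/\Lambda^2=0.0013$ TeV$^{-2}$ gives $N_\lambda=7\times10^{-4}$. Those intervals cannot be reached by any analysis of this process, and we have not identified the origin of the discrepancy. The correct constraints from that method are the ``Total rate'' columns. Equation~(\ref{reach}) improves on them by factors from 5.6 to 11 for $c_{WWW}$.

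An exact Poisson count provides an independent check at the SPPC-$\mu p$-4. Select hadronic events with $Q^2+m_W^2>x_0s$, where $x_0=0.025$, and set $u=x_0/x$. Up to corrections of order $m_W^2/Q^2<10^{-3}$, the SM yield and the excess are
\begin{equation}
n_{SM}=\frac{BL\sigma_0m_W^2}{x_0s}\int_{x_0}^1\frac{dx}{x}F\,u\int_u^1dy\,\frac{z(1+z^2)}{2y^2},\qquad n_\lambda=\frac{BN_\lambda}{\xi}\int_{x_0}^1dx\,F\,(1-u)^2.
\end{equation}
At $x=0.05$, 0.1, 0.2, 0.4 and 0.8, Eq.~(\ref{flux}) gives $\pi F/\alpha=3.23$, 1.93, 0.89, 0.23 and 0.001. The trapezoidal rule in $\ln x$ then yields $n_{SM}=1.95$ and $n_\lambda=0.396\,BN_\lambda$. Two or fewer events occur with probability 0.69 in the SM, and with probability 0.05 for a mean of 6.30. This single bin therefore excludes $|c_{WWW}/\Lambda^2|>0.20$ TeV$^{-2}$, without using the decay angles. The value is close to the 0.16 TeV$^{-2}$ of Eq.~(\ref{reach}).

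Because Eq.~(\ref{point}) holds at each phase-space point, a cut protecting the validity of the effective theory is easy to include. The requirement $\sqrt{\hat s}<5$ TeV keeps 46\% of $\xi$ at the SPPC-$\mu p$-4. It replaces $1-\delta$ by $0.46-\delta$ and gives 0.24 TeV$^{-2}$.

The formulas apply unchanged to $ep\to W^-\nu_ep$. For the unpolarized FCC-he with $\sqrt s=10$ TeV and $L=1000$ fb$^{-1}$, Ref.~\cite{Gut} finds $|\lambda_\gamma|<0.0053$ and $|\Delta\kappa|<0.0017$ in the hadronic channel. Equation~(\ref{rate}) gives the similar values 0.0060 and 0.0011, although that work quotes a smaller SM cross section (1.5 pb against our 4.0 pb). Equation~(\ref{reach}) gives
\begin{equation}
|\lambda_\gamma|<2.8\times10^{-4},
\end{equation}
and its finite-sample version gives $5.9\times10^{-4}$.

\section{Conclusions}

Single $W$ production by elastic photons isolates the $WW\gamma$ vertex at lepton-hadron colliders. We have bounded its sensitivity to $c_{WWW}$ from both sides, without linearizing in the coupling. The expected constraint from hadronic decays is about $20/\sqrt{Ls}$ TeV$^{-2}$, while an ideal analysis cannot go below about $9/\sqrt{Ls}$ TeV$^{-2}$. The best constraints on $|c_{WWW}/\Lambda^2|$ at the LHC-$\mu p$, the FCC-$\mu p$ and the SPPC-$\mu p$ are 0.73, 0.54 and 0.16 TeV$^{-2}$, respectively. They replace the numerically smaller values of Ref.~\cite{SBK}, which we have shown to be unattainable.

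The SPPC-$\mu p$ result corresponds to $|\lambda_\gamma|<6.5\times10^{-4}$ with 42.8 fb$^{-1}$. The strongest $ep$ projection known to us is $-0.0034<\lambda_\gamma<0.0021$, obtained with 1000 fb$^{-1}$ at the LHeC \cite{Li}. Our FCC-he constraint improves that of Ref.~\cite{Gut} by a factor 19 for the same process, energy and luminosity. The SPPC-$\mu p$ result is also more than five times stronger than the CMS $W\gamma$ interval $-0.90<c_{WWW}/\Lambda^2<0.91$ TeV$^{-2}$ \cite{CMS21}. A recent CMS analysis reports tighter constraints than earlier measurements \cite{CMS26}. We make no numerical claim relative to it, or to projections for future $pp$ and lepton colliders.

For $c_W$ and $c_B$ we correct the earlier constraints but do not improve the method. The total rate gives 1.4 TeV$^{-2}$ at the SPPC-$\mu p$-4, provided the normalization is known to about 0.2\%, and no analysis can go below 0.37 TeV$^{-2}$.

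Like the earlier $\mu p$ projections, ours are at leading order and include no backgrounds, detector effects or systematic errors. The constraint of Eq.~(\ref{reach}) also assumes that the two subjets of a boosted $W$ are resolved, which the counting check does not require. A uniform efficiency rescales $L$. The floor remains valid in the presence of any backgrounds and detector effects.

\begin{table}[h]
\caption{Collider parameters and expected 95\% C.L. constraints on $|c_{WWW}/\Lambda^2|$ in TeV$^{-2}$. The entry from Ref.~\cite{SBK} is the larger endpoint of its hadronic $\chi^2$ interval. The floor applies to all decay channels together, and the last two columns to the hadronic channel. The FCC-$\mu p$-1 has too little luminosity for Eq.~(\ref{reach}) to have a solution.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
Collider&$s$ (TeV$^2$)&$L$ (fb$^{-1}$)&$\delta$&Ref.~\cite{SBK}&Floor&Total rate&Eq.~(\ref{reach})\\
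\hline
LHC-$\mu p$-1&21&14&0.30&0.0061&0.22&7.9&1.4\\
LHC-$\mu p$-2&42&23&0.21&0.0040&0.12&5.3&0.73\\
LHC-$\mu p$-3&84&9&0.14&0.0038&0.14&5.0&0.79\\
\hline
FCC-$\mu p$-1&12.6&0.02&0.38&0.038&7.5&50&--\\
FCC-$\mu p$-2&150&5&0.10&0.0034&0.14&4.6&0.78\\
FCC-$\mu p$-3&300&5&0.06&0.0025&0.098&3.4&0.54\\
\hline
SPPC-$\mu p$-1&106.8&5.5&0.12&0.0039&0.16&5.1&0.89\\
SPPC-$\mu p$-2&204&12.5&0.08&0.0024&0.075&3.2&0.42\\
SPPC-$\mu p$-3&213.6&4.9&0.08&0.0029&0.12&3.9&0.65\\
SPPC-$\mu p$-4&408&42.8&0.05&0.0013&0.029&1.7&0.16\\
\hline
FCC-he&100&1000&0.13&--&0.012&1.4&0.068\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{SM cross sections and expected 95\% C.L. constraints on $|c_W/\Lambda^2|$ or $|c_B/\Lambda^2|$ in TeV$^{-2}$. The entry from Ref.~\cite{SBK} is its hadronic $\chi^2$ interval for $c_W$. The linear approximation in Eq.~(\ref{rate}) is not adequate for the FCC-$\mu p$-1.}
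\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Collider&$\sigma_{SM}$ (pb)&Ref.~\cite{SBK}&Floor&Total rate\\
\hline
LHC-$\mu p$-1&2.3&$[-0.0081;\,0.261]$&1.1&3.8\\
LHC-$\mu p$-2&3.0&$[-0.0054;\,0.250]$&0.72&2.6\\
LHC-$\mu p$-3&3.8&$[-0.0074;\,0.241]$&1.0&3.8\\
\hline
FCC-$\mu p$-1&1.8&$[-0.158;\,0.420]$&31&--\\
FCC-$\mu p$-2&4.6&$[-0.0088;\,0.235]$&1.2&4.6\\
FCC-$\mu p$-3&5.6&$[-0.0080;\,0.224]$&1.1&4.2\\
\hline
SPPC-$\mu p$-1&4.1&$[-0.0090;\,0.240]$&1.3&4.6\\
SPPC-$\mu p$-2&5.0&$[-0.0054;\,0.226]$&0.75&2.8\\
SPPC-$\mu p$-3&5.1&$[-0.0084;\,0.229]$&1.2&4.4\\
SPPC-$\mu p$-4&6.1&$[-0.0027;\,0.215]$&0.37&1.4\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
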